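\documentclass[12pt]{iopart}

\begin{document}

\title{Optimal squeezed coherent states of the Morse oscillator and the limits of their squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a Morse oscillator with $N$ bound levels can be squeezed without populating its continuum, and we construct states that reach the limits. The least spread in position is $\pi/(2N)+O(N^{-2})$, with an explicit lower bound for every $N$. The least spread in momentum is given exactly in terms of Meixner--Pollaczek polynomials and behaves as $\pi/(2\ln N)$. The whole trade-off between the two variances is described, asymptotically and uniformly in the squeezing parameter, by the ground-state energy of a harmonic oscillator in a box. We also obtain displaced squeezed states that resolve the identity on the bound space and have minimum uncertainty to all orders in $1/N$.
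\end{abstract}

\maketitle

\section{Introduction}

Coherent states began as Schr\"odinger's oscillator wave packets \cite{schrodinger} and became a basic tool of quantum optics through the work of Glauber \cite{glauber}. Their squeezed counterparts \cite{stoler,yuen} are the eigenstates of $\hat a+\gamma\hat a^{\dagger}$. For the harmonic oscillator, a suitable $\gamma$ makes either the position or the momentum variance as small as one wishes, and the uncertainty product stays at its minimum. This freedom relies on an infinite ladder of levels. A molecular vibration has only finitely many, and a wave packet that is squeezed too much must partly dissociate.

The standard model for this situation is the Morse potential. Nieto and Simmons \cite{nieto}, and later Benedict and Moln\'ar \cite{benedict}, obtained coherent states that minimize an uncertainty relation adapted to this potential; in general they have a component in the continuum. Angelova, Hertz and Hussin \cite{angelova} kept only bound levels and built approximate eigenstates of combinations of ladder operators. Using the f-deformed algebra of Man'ko \etal \cite{manko}, de los Santos-S\'anchez and R\'ecamier \cite{source} introduced approximate eigenstates of $\hat A+\gamma\hat A^{\dagger}$ and deformed photon-subtracted states. They found numerically, for ten levels, that both families can be squeezed. In \cite{angelova} and \cite{source} alike, the squeezed vacuum is reported to be close to minimum uncertainty for $\gamma$ up to about $0.2$. Later constructions include states based on a generalized su(2) algebra \cite{belfakir}, two-dimensional states \cite{moran} and states obtained by the J-matrix method \cite{yamani}. Each of these works studies particular families. As far as we know, the best squeezing available to an arbitrary bound state has not been determined.

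Here we solve that problem. We use the Hamiltonian
\begin{equation}
\hat H=\hat p^{2}+V(\hat x),\qquad V(x)=\lambda^{2}(e^{-2x}-2e^{-x}),\qquad [\hat x,\hat p]=i,
\label{eq:ham}
\end{equation}
and write $\lambda=N+\epsilon-\frac12$ with $0<\epsilon\le1$, so that there are $N$ bound levels. By a {\it bound state} we mean any normalized superposition of them. We denote by $\sigma_x$ and $\sigma_p$ the standard deviations of the exact position and momentum. In asymptotic statements $N\to\infty$ with $\epsilon$ fixed, and all minima are over bound states.

Firstly, we prove that
\begin{equation}
\sigma_x\ge\frac{\pi}{2(N+1+\epsilon)}\quad\mbox{for all }N,\qquad \min\sigma_x=\frac{\pi}{2N}+O(N^{-2}).
\label{eq:resx}
\end{equation}
Secondly, we give an exact characterization of $\xi_N=\min\sigma_p$ and show that
\begin{equation}
\xi_N\ln(2N)-\arg\Gamma(\epsilon+i\xi_N)=\frac{\pi}{2}+O(N^{-1/2}).
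\label{eq:resp}
\end{equation}
Thirdly, we join these two limits. Let $R(\omega)$ be the lowest eigenvalue of $-d^2/dq^2+q^2$ with hard walls at $q=\pm\sqrt{\omega}$. Then, {\it uniformly in $0<\tau<\infty$},
\begin{equation}
\min\left(\tau\sigma_x^{2}+\frac{\sigma_p^{2}}{\tau}\right)=(1+o(1))\,R(\omega_\tau),\qquad \omega_\tau=\min\left\{\frac{N^{2}}{\tau},\ \tau\ln^{2}N\right\}.
\label{eq:main}
\end{equation}
Heisenberg's inequality says only that the left-hand side is at least $1$. Equation (\ref{eq:main}) shows that this value is approached precisely when $(\ln N)^{-2}\ll\tau\ll N^2$. For comparison, the range $0<\gamma<0.2$ mentioned above corresponds in the harmonic limit to $\lambda<\tau<1.5\lambda$.

Several ingredients come from earlier work. The Laguerre basis adapted to the bound space is that of Moln\'ar \etal \cite{molnar}. Meixner--Pollaczek polynomials, with degree-dependent parameters, appear in the momentum eigenfunctions studied by Vinet and Zhedanov \cite{vinet}. Zeros of orthogonal polynomials have been used to study localization in truncated spaces by Erb \cite{erb} and by Pisanty and Nahmad-Achar \cite{pisanty}. Closest to our treatment of position is the work of Battagliola and Peralta \cite{peralta} on matrix-exponential distributions, where a least relative variance is expressed through the smallest logarithmic gap between Laguerre zeros. In our setting that problem concerns $e^{-x}$, and a further argument is needed to reach $x$ itself. The reduction of uncertainty relations to ground-state problems is standard \cite{werner}, and the hard-wall constant $\pi$ is familiar from phase estimation \cite{gorecki}.

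Section 2 describes the bound space and defines two families of squeezed states. Section 3 proves (\ref{eq:resx})--(\ref{eq:main}) and examines the displaced states. Section 4 collects the conclusions.

\section{The Morse oscillator and its bound squeezed coherent states}

Put $y=2\lambda e^{-x}$ and $D=y\,d/dy$, so that $\hat p=iD$ and $V=y^2/4-\lambda y$. The spectrum of (\ref{eq:ham}) consists of the continuum $[0,\infty)$ and the levels \cite{nieto}
\begin{equation}
\fl E_n=-\left(\lambda-n-{\textstyle\frac12}\right)^2,\qquad \psi_n\propto y^{\lambda-n-1/2}e^{-y/2}L_n^{(2\lambda-2n-1)}(y),\qquad 0\le n<N.
\label{eq:levels}
\end{equation}
Up to a constant, this is the spectrum of the f-oscillator with $f^2(\hat n)=1-\hat n/(2\lambda)$. The model of \cite{source} has $\epsilon=1$, and its variables $x_D$ and $p_D$ are second-order approximations to $\sqrt\lambda\,\hat x$ and $\hat p/\sqrt\lambda$.

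Each $\psi_n$ is $y^\epsilon e^{-y/2}$ times a polynomial of degree $N-1$. By counting dimensions, the bound space is
\begin{equation}
\mathcal B=\{y^{\epsilon}e^{-y/2}P(y):\ \deg P<N\}.
\end{equation}
We write $\Pi$ for the projector onto $\mathcal B$ and $\Pi^\perp=1-\Pi$. The functions
\begin{equation}
e_n=\sqrt{\frac{n!}{\Gamma(n+2\epsilon)}}\;y^{\epsilon}e^{-y/2}L_n^{(2\epsilon-1)}(y)
\end{equation}
are orthonormal with respect to $dx$, and $e_0,\dots,e_{N-1}$ span $\mathcal B$ \cite{molnar}. With $a_n=\frac12\sqrt{n(n+2\epsilon-1)}$, the Laguerre recurrences give
\begin{eqnarray}
ye_n & = & 2(n+\epsilon)e_n-2a_{n+1}e_{n+1}-2a_ne_{n-1},\label{eq:recy}\\
De_n & = & a_{n+1}e_{n+1}-a_ne_{n-1}.\label{eq:recp}
\end{eqnarray}
It follows from (\ref{eq:recp}) that $i^ne_n=P_n(\hat p)e_0$, where
\begin{equation}
tP_n(t)=a_{n+1}P_{n+1}(t)+a_nP_{n-1}(t),\qquad P_0=1.
\label{eq:mp}
\end{equation}
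These are the orthonormal Meixner--Pollaczek polynomials with parameter $\epsilon$ and angle $\pi/2$ \cite{koekoek}. Thus $\mathcal B$ is a space of polynomials of degree less than $N$ in the momentum representation too.

One elementary fact serves both representations. Let $Q_n$ be the orthonormal polynomials of a measure $\mu$ with infinite support. We call real numbers $u<v$ a {\it pair} if
\begin{equation}
Q_{N+1}(u)Q_N(v)=Q_N(u)Q_{N+1}(v).
\label{eq:pair}
\end{equation}
Consider the positive form $\int(t-t_0)^2|P|^2d\mu$ on polynomials of degree less than $N$. Then, for $d>0$, {\it the number $d^2$ is an eigenvalue of this form if and only if $u=t_0-d$ and $v=t_0+d$ are a pair.} Indeed, $P$ is an eigenvector exactly when $(t-u)(t-v)P$ is orthogonal to all polynomials of degree less than $N$, that is, when
\begin{equation}
P(t)=\frac{\alpha Q_{N+1}(t)+\beta Q_N(t)}{(t-u)(t-v)}.
\label{eq:eigvec}
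\end{equation}
A nonzero numerator that vanishes at $u$ and $v$ exists exactly when (\ref{eq:pair}) holds.

\subsection{Squeezed states defined as best approximate eigenstates}

Let $\hat a=(\sqrt\lambda\,\hat x+i\hat p/\sqrt\lambda)/\sqrt2$ be the annihilation operator of the harmonic approximation. For $-1<\gamma<1$,
\begin{equation}
\hat b_\tau=\frac{\hat a+\gamma\hat a^\dagger}{\sqrt{1-\gamma^2}}=\frac{1}{\sqrt2}\left(\sqrt\tau\,\hat x+\frac{i\hat p}{\sqrt\tau}\right),\qquad \tau=\lambda\,\frac{1+\gamma}{1-\gamma}.
\end{equation}
We use this operator in place of a deformed one because it is tied to the physical variances. Any normalized state satisfies
\begin{equation}
\min_z\|(\hat b_\tau-z)\psi\|^2=\frac{S_\tau(\psi)-1}{2},\qquad S_\tau(\psi)=\tau\sigma_x^2+\frac{\sigma_p^2}{\tau}.
\end{equation}
The unit sphere of $\mathcal B$ is compact, so $S_\tau$ has minimizers on it. We call them {\it optimal squeezed states}. They are the best approximate eigenstates of $\hat a+\gamma\hat a^\dagger$ that the bound space contains. Their normalized uncertainty product obeys $1\le\Delta_{xp}=4\sigma_x^2\sigma_p^2\le S_\tau^2$.

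\subsection{Projected squeezed coherent states}

To obtain states labelled by a point of phase space, we project Gaussians onto $\mathcal B$:
\begin{equation}
|x_0,p_0;\tau\rangle=\frac{\Pi G}{\|\Pi G\|},\qquad G(x)=\left(\frac{\tau}{\pi}\right)^{1/4}e^{ip_0x-\tau(x-x_0)^2/2}.
\label{eq:proj}
\end{equation}
Projecting the usual completeness relation gives, for every $N$ and $\tau$,
\begin{equation}
\int\frac{dx_0\,dp_0}{2\pi}\,\|\Pi G\|^2\,|x_0,p_0;\tau\rangle\langle x_0,p_0;\tau|=\Pi,
\label{eq:unity}
\end{equation}
where labels with $\Pi G=0$ contribute nothing. The variances of these states are found at the end of section 3.

\section{Analytical results}

From now on $\Lambda=\ln N$. The letters $C$ and $c$ denote positive constants that do not depend on $N$, on $\tau$ or on the bound state considered. The symbol $O(N^{-\infty})$ means $O(N^{-m})$ for every $m$.

\subsection{Localization of the bound states}

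By (\ref{eq:recp}), $\hat p$ maps the span of $e_0,\dots,e_{n-1}$ into that of $e_0,\dots,e_n$ with norm at most $2a_n\le n+\epsilon-\frac12$. Hence every bound state satisfies
\begin{equation}
\|\hat p^m\psi\|\le(\lambda+m)^m.
\label{eq:pmom}
\end{equation}
Markov's inequality, with $m$ arbitrarily large, shows that for each $\delta>0$
\begin{equation}
\mathrm{Prob}\{|p|>(1+\delta)N\}\to0
\label{eq:ptail}
\end{equation}
uniformly over bound states.

For the position, $\langle\hat H\rangle<0$ gives $\langle y^2\rangle\le4\lambda\langle y\rangle$, and so $\langle y^2\rangle\le16\lambda^2$. This controls large $y$. For $y\le1/N$ and $n<N$, the Laguerre series and $(2\epsilon)_k\ge(2\epsilon)^k$ give
\begin{equation*}
|L_n^{(2\epsilon-1)}(y)|\le e^{1/(2\epsilon)}L_n^{(2\epsilon-1)}(0).
\end{equation*}
Therefore $e_n^2\le Cy^{2\epsilon}(n+1)^{2\epsilon-1}$, and $|\psi|^2\le\sum_{n<N}e_n^2\le C(Ny)^{2\epsilon}$ in that region. Together these bounds give
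\begin{equation}
\mathrm{Prob}\{|\ln y|>\Lambda+t\}\le Ce^{-2\epsilon t}\qquad(t\ge0).
\label{eq:xtail}
\end{equation}

To turn such information into bounds on variances, define
\begin{equation}
\mathcal E(\omega)=\min\int_{-1}^{1}\left(|f'|^2+\omega^2q^2|f|^2\right)dq,\qquad f(\pm1)=0,\quad\|f\|=1.
\label{eq:box}
\end{equation}
This function is continuous and increasing, with $\mathcal E(0)=\pi^2/4$. Scaling gives $\mathcal E(\omega)=\omega R(\omega)$. The function $R$ is decreasing, exceeds $1$, and tends to $1$ as $\omega\to\infty$.

Suppose that a state has probability at most $T$ of lying outside an $x$ interval of half-length $\ell$. We claim that, for all $b\ge0$ and $\delta>0$,
\begin{equation}
\sigma_p^2+b^2\sigma_x^2\ge\frac{\mathcal E(b\ell^2)}{\ell^2}\left[\frac{1-T}{(1+\delta)^2}-\frac{T}{\delta^2}\right].
\label{eq:cut}
\end{equation}
Let $\theta(x)$ vanish on the interval, rise linearly to $\pi/2$ over a distance $\delta\ell$ on each side, and stay constant beyond. With $\nabla=\hat p-\langle\hat p\rangle$, the IMS localization identity \cite{cycon} reads
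\begin{equation*}
|\nabla\psi|^2=|\nabla(\psi\cos\theta)|^2+|\nabla(\psi\sin\theta)|^2-\theta'^2|\psi|^2.
\end{equation*}
We discard the second term. The third integrates to at most $\pi^2T/(2\delta\ell)^2$. The function $\psi\cos\theta$ has squared norm at least $1-T$ and lives on an interval of half-length $\ell'=(1+\delta)\ell$. Remove its factor $e^{i\langle\hat p\rangle x}$ and take the symmetric decreasing rearrangement about $\langle\hat x\rangle$. This increases neither the kinetic energy nor the second moment about that point \cite{lieb}. Its contribution is therefore at least $(1-T)\mathcal E(b\ell'^2)/\ell'^2$. Since $\pi^2/4\le\mathcal E(b\ell^2)\le\mathcal E(b\ell'^2)$, inequality (\ref{eq:cut}) follows. It also holds with $x$ and $p$ interchanged.

\subsection{Squeezing in position}

Set $\nu=N+1+\epsilon$. We first show that every pair $0<u<v$ of the Laguerre family satisfies
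\begin{equation}
\ln(v/u)\ge\pi/\nu.
\label{eq:gap}
\end{equation}
The function $w=y^{-1/2}e_{N+1}$ obeys Laguerre's equation in the form
\begin{equation}
D^2w+k^2w=0,\qquad k^2=\nu^2-(y/2-\nu)^2-(\epsilon-1/2)^2\le\nu^2,
\label{eq:ode}
\end{equation}
and (\ref{eq:recy}) and (\ref{eq:recp}) give
\begin{equation}
\frac{Dw}{w}=\nu-\frac12-\frac y2-2a_{N+1}\frac{e_N}{e_{N+1}}.
\label{eq:logder}
\end{equation}
Introduce the Pr\"ufer angle by $\nu w=\varrho\sin\vartheta$ and $Dw=\varrho\cos\vartheta$. Then $D\vartheta=\nu\cos^2\vartheta+(k^2/\nu)\sin^2\vartheta\le\nu$, and $\vartheta$ crosses multiples of $\pi$ only upwards. It is enough to show that $\vartheta(v)-\vartheta(u)\ge\pi$.

Since $e_N$ and $e_{N+1}$ have no common zero, $w$ vanishes at both members of a pair or at neither. The first case is immediate. In the second, $e_N/e_{N+1}$ takes the same value at $u$ and $v$. By the Christoffel--Darboux formula this ratio is strictly monotonic between its poles, so $w$ has a zero in $(u,v)$. Moreover, (\ref{eq:logder}) gives $\cot\vartheta(v)<\cot\vartheta(u)$. These two facts force $\vartheta(v)-\vartheta(u)>\pi$, which proves (\ref{eq:gap}).

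Now take any $0<u<v$ with $\ln(v/u)=\pi/\nu$. For all $P$ of degree less than $N$,
\begin{equation}
\int_0^\infty(y-u)(y-v)|P(y)|^2y^{2\epsilon-1}e^{-y}dy\ge0.
\label{eq:pos}
\end{equation}
Otherwise the form of section 2, with $t_0=(u+v)/2$, would have an eigenvalue below $(v-u)^2/4$. There would then be a pair strictly inside $(u,v)$, contrary to (\ref{eq:gap}). An inequality of this kind bounds the relative variance of $y$, as in \cite{peralta}.

To pass from $y$ to $\ln y$, write
\begin{equation}
\ln\frac yu\,\ln\frac yv=(y-u)(y-v)h(y).
\end{equation}
The function
\begin{equation*}
\frac{\ln(y/u)}{y-u}=\int_0^\infty\frac{dr}{(r+u)(r+y)}
\end{equation*}
is the Laplace transform of a positive function, and $h$ is a product of two such factors. Hence $h(y)=\int_0^\infty e^{-ty}m(t)\,dt$ with $m\ge0$. For a bound state $y^\epsilon e^{-y/2}P(y)$, Fubini's theorem gives
\begin{equation}
\fl\left\langle\ln\frac yu\,\ln\frac yv\right\rangle=\int_0^\infty dt\,m(t)\int_0^\infty(y-u)(y-v)|P(y)|^2y^{2\epsilon-1}e^{-(1+t)y}dy.
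\end{equation}
Rescaling $y$ by $1+t$ changes neither the degree of $P$ nor the ratio $v/u$. Each inner integral is thus nonnegative by (\ref{eq:pos}). If we choose $\ln u$ and $\ln v$ equal to $\langle\ln y\rangle\mp\pi/(2\nu)$, the left-hand side is $\sigma_x^2-\pi^2/(4\nu^2)$. This proves the inequality in (\ref{eq:resx}).

We next construct a state that comes within $O(N^{-2})$ of this bound. On the interval $|y-2\nu|\le20$ we have $k^2=\nu^2+O(1)$. By Sturm's comparison theorem, the interval contains consecutive zeros $u<v$ of $e_{N+1}$, and $\ln(v/u)=\pi/\nu+O(N^{-3})$. The required element of $\mathcal B$ is
\begin{equation}
\psi_{\rm X}=\frac{y^\epsilon e^{-y/2}L_{N+1}^{(2\epsilon-1)}(y)}{(y-u)(y-v)},
\label{eq:statex}
\end{equation}
which we scale to equal $e_{N+1}/[(y-u)(y-v)]$.

Orthogonality gives
\begin{equation}
\int\frac{l(y)\,e_{N+1}^2}{(y-u)(y-v)}\,dx=0
\label{eq:orth}
\end{equation}
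for every polynomial $l$ of degree at most one. The formula for the Gauss--Laguerre weights \cite{szego} is equivalent to $\int e_{N+1}^2(y-u)^{-2}dx=1/u$, and likewise for $v$. Partial fractions then yield
\begin{equation}
\|\psi_{\rm X}\|^2=\frac{u^{-1}+v^{-1}}{(v-u)^2}\ge\frac cN.
\label{eq:normx}
\end{equation}
By (\ref{eq:orth}) we may subtract from $h$ its linear interpolant at $u$ and $v$, so that
\begin{equation}
\int\ln\frac yu\,\ln\frac yv\,|\psi_{\rm X}|^2dx=\int h[u,v,y]\,e_{N+1}^2\,dx,
\label{eq:divdiff}
\end{equation}
where $h[u,v,y]$ is the second divided difference.

Write $h(y)=N^{-2}\tilde h(y/N)$. Since $u/N$ and $v/N$ tend to $2$, the function $\tilde h''(z)$ is uniformly bounded for $z\ge1$, and $\tilde h(z)\le C(1+\ln^2z)$ for $z\le1$. With $s=\epsilon/4$ we obtain
\begin{equation*}
|h[u,v,y]|\le CN^{-4}\left[1+(N/y)^s\right].
\end{equation*}
The connection formula $L_n^{(\alpha)}=\sum_j\frac{(s)_{n-j}}{(n-j)!}L_j^{(\alpha-s)}$ gives
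\begin{equation*}
\int y^{-s}e_n^2\,dx=\frac{n!}{\Gamma(n+2\epsilon)}\sum_{j=0}^n\left[\frac{(s)_{n-j}}{(n-j)!}\right]^2\frac{\Gamma(j+2\epsilon-s)}{j!}\le Cn^{-s}.
\end{equation*}
For the last step, bound the summand by $C(n-j+1)^{2s-2}(j+1)^{2\epsilon-s-1}$ and split the sum at $j=n/2$. Thus (\ref{eq:divdiff}) is $O(N^{-4})$. Dividing by (\ref{eq:normx}), we find
\begin{equation}
\sigma_x^2\le\frac14\ln^2\frac vu+O(N^{-3})=\frac{\pi^2}{4\nu^2}+O(N^{-3})
\end{equation}
for the state (\ref{eq:statex}). This completes the proof of (\ref{eq:resx}).

\subsection{Squeezing in momentum}

The variance $\sigma_p^2$ is the minimum of $\langle(\hat p-t_0)^2\rangle$ over $t_0$. The eigenvalue criterion of section 2, applied to the polynomials (\ref{eq:mp}), therefore gives for every $N$
\begin{equation}
\xi_N=\frac12\min\{v-u:\ u<v,\ P_{N+1}(u)P_N(v)=P_N(u)P_{N+1}(v)\}.
\label{eq:exactp}
\end{equation}
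The minimum is attained by $P(\hat p)e_0$, with $P$ given by (\ref{eq:eigvec}) for the closest pair. In particular, let $n_0$ be the even one of $N$ and $N+1$, and let $\zeta$ be a positive zero of $P_{n_0}$. Since $P_{n_0}$ is even, $(-\zeta,\zeta)$ is a pair. Hence the bound state
\begin{equation}
\psi_{\rm P}=P(\hat p)e_0,\qquad P(t)=\frac{P_{n_0}(t)}{t^2-\zeta^2},
\label{eq:statep}
\end{equation}
has $\sigma_p=\zeta$.

To prove (\ref{eq:resp}) we need asymptotics of $P_n$ on a growing interval; other regimes are treated in \cite{liwong}. Put $a=\epsilon-it$ with $t$ real. Up to a positive factor independent of $t$, $P_n(t)$ is the coefficient of $z^n$ in $(1-iz)^{-a}(1+iz)^{-\bar a}$ \cite{koekoek}. For $\epsilon<1$, collapse Cauchy's integral onto the two branch cuts. Each cut gives an Euler integral, and the coefficient equals
\begin{equation}
2\,\mathrm{Re}\left[\frac{i^n2^{-\bar a}\,\Gamma(n+2\epsilon)}{\Gamma(a)\Gamma(n+1+\bar a)}\;{}_2F_1\left(\bar a,1-a;n+1+\bar a;{\textstyle\frac12}\right)\right].
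\label{eq:conn}
\end{equation}
The case $\epsilon=1$ follows by continuity.

Let $n=N$ or $N+1$, and $|t|\le2N^{1/4}$. In the hypergeometric series, the ratio of term $j$ to term $j-1$ has modulus at most $(|t|+j)^2/[2j(n+j)]$. This is at most $3/4$ when $2t^2\le n$, and it is $O(N^{-1/2})$ for $j=1$. The series is therefore $1+O(N^{-1/2})$. Stirling's formula gives $\arg\Gamma(n+1+\bar a)=t\Lambda+O(N^{-1/2})$. Consequently
\begin{eqnarray}
P_n(t) & = & \rho_n(t)\left[\cos\left(\Phi(t)-\frac{n\pi}{2}\right)+O(N^{-1/2})\right],\label{eq:asym}\\
\Phi(t) & = & t\ln(2N)-\arg\Gamma(\epsilon+it),
\end{eqnarray}
where $\rho_n>0$ and we take the continuous branch with $\Phi(0)=0$. The ratio $\rho_{N+1}/\rho_N$ is proportional to $|N+1+\bar a|^{-1}$, so it is constant up to a factor $1+O(N^{-1/2})$. Every pair in this interval thus satisfies
\begin{equation}
\sin[\Phi(v)-\Phi(u)]=O(N^{-1/2}).
\label{eq:quant}
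\end{equation}
The series for the digamma function gives
\begin{equation}
\Phi'(t)=\ln(2N)-\frac{\Gamma'(\epsilon)}{\Gamma(\epsilon)}-\sum_{j\ge0}\frac{t^2}{(j+\epsilon)[(j+\epsilon)^2+t^2]}.
\label{eq:phider}
\end{equation}
Hence $\Phi'$ is even and decreases with $|t|$. The sum is $\ln(1+|t|)+O(1)$, so $\Phi'\ge\Lambda/2$ on our interval for large $N$.

By (\ref{eq:asym}), $P_{n_0}$ changes sign at a point $\zeta$ with $\Phi(\zeta)=\pi/2+O(N^{-1/2})$. The state (\ref{eq:statep}) then shows that
\begin{equation}
\xi_N\le\zeta=(1+o(1))\frac{\pi}{2\Lambda}.
\label{eq:upperp}
\end{equation}

For the converse, let $\psi=y^\epsilon e^{-y/2}P(y)$ minimize $\sigma_p$, and put $p_0=\langle\hat p\rangle$. We must exclude large values of $p_0$. Since $dL_n^{(\alpha)}/dy=-L_{n-1}^{(\alpha+1)}$,
\begin{equation*}
\int\frac{|(D-\epsilon+y/2)\psi|^2}{y}\,dx=\int_0^\infty y^{2\epsilon}e^{-y}|P'|^2dy=\sum_{n<N}n|\langle e_n|\psi\rangle|^2\le N.
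\end{equation*}
Let $\chi$ be the indicator of the region $y\le N^{-3/4}$. The last inequality gives $\|\chi\hat p\psi\|\le N^{1/8}+1$. As $\sigma_p\le1$ for large $N$, we get $|p_0|\,\|\chi\psi\|\le N^{1/8}+2$.

Suppose that $|p_0|>N^{1/4}$ for arbitrarily large $N$. Along those values $\|\chi\psi\|\to0$. By (\ref{eq:xtail}), the state then lies in $N^{-0.75}<y<N^{1.05}$ with probability tending to one. Inequality (\ref{eq:cut}), with $b=0$, $\ell=0.9\Lambda$ and $\delta=0.1$, gives $\xi_N\ge(1-o(1))\pi/(1.98\Lambda)$. This contradicts (\ref{eq:upperp}).

The closest pair $u,v=p_0\mp\xi_N$ therefore lies in the interval where (\ref{eq:quant}) holds. Equations (\ref{eq:xtail}) and (\ref{eq:cut}) also give $\xi_N\ge c/\Lambda$, so $\Phi(v)-\Phi(u)\ge c$. By (\ref{eq:quant}), this difference must be at least $\pi-O(N^{-1/2})$. By the monotonicity of $\Phi'$, it is at most $2\Phi(\xi_N)$. Since also $\Phi(\xi_N)\le\Phi(\zeta)$, equation (\ref{eq:resp}) is proved. In particular, (\ref{eq:statep}) is optimal up to $O(N^{-1/2})$, and expanding $\Phi$ gives
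\begin{equation}
\xi_N=\frac{\pi}{2\left[\ln(2N)-\Gamma'(\epsilon)/\Gamma(\epsilon)\right]}+O(\Lambda^{-4}).
\label{eq:twoterm}
\end{equation}

As an example, take the oscillator of \cite{source}, with $N=10$ and $\epsilon=1$. In the variable $r=4t^2$, the recurrence (\ref{eq:mp}) gives
\begin{equation*}
P_{10}\propto r^5-330r^4+29568r^3-804320r^2+5360256r-3628800.
\end{equation*}
This is negative at $r=0$ and positive at $r=0.77$. The state (\ref{eq:statep}) thus reaches $\sigma_p^2<0.1925$, more than $14$ dB below the ground-state value $5$. In the units of \cite{source}, where squeezing means a variance below $0.5$, its momentum variance is below $0.019$. In the same units, (\ref{eq:resx}) shows that no bound state has a position variance below $0.179$.

\subsection{Phase space and uncertainty relations}

We turn to (\ref{eq:main}). The lower bound follows from section 3.1. Apply (\ref{eq:cut}) with $b=\tau$ and $\ell=(1+\delta)\Lambda$, using (\ref{eq:xtail}). Then apply it in momentum space with $b=1/\tau$ and $\ell=(1+\delta)N$, using (\ref{eq:ptail}). In both cases $T\to0$, and so
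\begin{equation}
S_\tau(\psi)\ge\left[(1+\delta)^{-4}-o(1)\right]\max\{R(\tau\Lambda^2),R(N^2/\tau)\}
\end{equation}
uniformly in $\tau$ and $\psi$. The maximum equals $R(\omega_\tau)$, and $\delta>0$ is arbitrary.

For the upper bound we project suitable wave packets onto $\mathcal B$, so we must estimate their continuum component. Let $\phi_t$, $t\ge0$, be a smooth family of smooth functions with a common compact support, such that $\|\phi_t\|\to0$ as $t\to\infty$. Because $\hat H\Pi^\perp\ge0$, the operator $e^{-t\hat H}\Pi^\perp$ is a contraction. Integrating the derivative of $e^{-t\hat H}\Pi^\perp\phi_t$ gives the Duhamel estimate
\begin{equation}
\|\Pi^\perp\phi_0\|\le\int_0^\infty\|\Pi^\perp(\partial_t\phi_t-\hat H\phi_t)\|\,dt.
\label{eq:duhamel}
\end{equation}
We use it in two ways.

\smallskip
{\it Packets confined in position.} Fix $0<\delta<1$. Let $I$ be a compact interval on which $y\le4(1-\delta)\lambda$, and put $M=\min_I|V|$. Suppose that $p_0^2\le(1-\delta)M$ and $M^{-1/2}\le d\le1$. Define $|g|_m=\sum_{j\le m}d^j\|g^{(j)}\|$. We claim that every smooth $g$ supported in $I$ satisfies
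\begin{equation}
\|\Pi^\perp e^{ip_0x}g\|\le C_m\,(d\sqrt M)^{-m}\,|g|_{2m},
\label{eq:projx}
\end{equation}
where $C_m$ depends only on $m$ and $\delta$.

On $I$ we have $V\le-\delta\lambda y$ and $|V^{(j)}|\le(2^j+1)\lambda y$. Hence $W=V+p_0^2$ obeys $W\le-\delta|V|\le-\delta M$ and $|W^{(j)}|\le C_j|W|$. It follows that $g_t=e^{tW}g$ satisfies $|g_t|_m\le C_me^{-\delta Mt/2}|g|_m$. For $\phi_t=e^{ip_0x}g_t$,
\begin{eqnarray*}
\partial_t\phi_t-\hat H\phi_t=e^{ip_0x}(g_t''+2ip_0g_t'),\\
|g_t''+2ip_0g_t'|_{2m}\le3d^{-1}\sqrt M\,|g_t|_{2m+2}.
\end{eqnarray*}
The function $g_t''+2ip_0g_t'$ is again supported in $I$. Applying (\ref{eq:projx}) to it inside (\ref{eq:duhamel}) gives (\ref{eq:projx}) with $m+1$ in place of $m$. The case $m=0$ is trivial, so the claim follows by induction.

\smallskip
{\it Packets confined in momentum.} Fix a smooth $f$ supported in $[-1+\delta,1-\delta]$. Let $\phi$ have momentum wave function $K^{-1/2}f(p/K)$, where $1\le K\le N$. We claim that, for large $N$,
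\begin{equation}
\|\Pi^\perp\phi\|\le CK^{-2}.
\label{eq:projp}
\end{equation}
Write $\hat H=\hat H_0+U$ with $\hat H_0=\hat p^2-\lambda^2$ and $U=\lambda^2(1-e^{-x})^2$. The function $g_t=e^{t\hat H_0}\phi$ has momentum wave function $K^{-1/2}f_t(p/K)$, where $f_t(q)=e^{t(K^2q^2-\lambda^2)}f(q)$. On the support of $f$ the exponent is at most $-\delta\lambda^2t$. Thus $f_t$ and its first two derivatives have norms at most $Ce^{-\delta\lambda^2t/2}$.

Choose a smooth $\chi(x)$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $\phi_t=\chi g_t$,
\begin{equation*}
\partial_t\phi_t-\hat H\phi_t=\chi''g_t+2\chi'g_t'-U\chi g_t.
\end{equation*}
We have $|\chi'|+|\chi''|\le Cx^2$ and $|U\chi|\le C\lambda^2x^2$. Also $\|x^2g_t\|=K^{-2}\|f_t''\|$ and $\|x^2g_t'\|=K^{-1}\|(qf_t)''\|$. The norm of the right-hand side is therefore at most $C\lambda^2K^{-2}e^{-\delta\lambda^2t/2}$. Equation (\ref{eq:duhamel}) now gives $\|\Pi^\perp\chi\phi\|\le CK^{-2}$. Finally, $\|(1-\chi)\phi\|\le C\|x^2\phi\|\le CK^{-2}$, and (\ref{eq:projp}) follows.

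\smallskip
We can now build the trial states. Fix $\eta>0$ and choose $\Omega\ge1$ with $R(\Omega)\le1+\eta$. By density and compactness, there is a finite set of normalized smooth functions, compactly supported in $(-1,1)$, with the following property. For each $\omega\in[0,\Omega]$, one of them, $f$, makes the integral in (\ref{eq:box}) at most $(1+\eta)\mathcal E(\omega)$. All of them are supported in $[-1+\delta,1-\delta]$ for some $\delta>0$. We distinguish two cases.

\begin{enumerate}
\item If $\tau\le N^{9/10}$, put $\omega=\min\{\Omega,\tau\Lambda^2\}$, $\ell=\sqrt{\omega/\tau}$ and $x_c=\ln2\lambda$, and take $\phi=\ell^{-1/2}f((x-x_c)/\ell)$. Here $N^{-9/20}\le\ell\le\Lambda$. For $\ell\ge1$, the support lies in $N^{-1+\delta}\le y\le N^{1-\delta}$, so $M\ge cN^\delta$; we take $d=1$. For $\ell<1$, it lies in $e^{-1}\le y\le e$, so $M\ge cN$; we take $d=\ell$. Either way, (\ref{eq:projx}) with $p_0=0$ gives $\|\Pi^\perp\phi\|=O(N^{-\infty})$.
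\item If $\tau>N^{9/10}$, put $\omega=\min\{\Omega,N^2/\tau\}$, $K=\sqrt{\omega\tau}$ and $x_c=0$, and take $\phi$ as in (\ref{eq:projp}). Here $N^{9/20}\le K\le N$.
\end{enumerate}
In both cases either $\omega=\Omega$ or $\omega\ge\omega_\tau$, and scaling gives
\begin{equation}
\tau\|(\hat x-x_c)\phi\|^2+\frac{\|\hat p\phi\|^2}{\tau}\le(1+\eta)R(\omega)\le(1+\eta)^2R(\omega_\tau).
\label{eq:trial}
\end{equation}

It remains to check that projection preserves the two norms in (\ref{eq:trial}). Let $\phi_\perp=\phi-\Pi\phi$. Applying (\ref{eq:pmom}) and (\ref{eq:xtail}) to $\Pi\phi$ gives $\|(\hat x-x_c)^4\phi_\perp\|\le C\Lambda^4$ and $\|\hat p^4\phi_\perp\|\le CN^4$. By H\"older's inequality,
\begin{equation}
\|(\hat x-x_c)\phi_\perp\|\le C\Lambda\|\phi_\perp\|^{3/4},\qquad\|\hat p\phi_\perp\|\le CN\|\phi_\perp\|^{3/4}.
\label{eq:holder}
\end{equation}
In case (i) these errors are $O(N^{-\infty})$, while the norms in (\ref{eq:trial}) are of order $\ell$ and $1/\ell$. In case (ii) those norms are of order $1/K$ and $K$. The relative errors are then $O(\Lambda K^{-1/2})$ and $O(NK^{-5/2})$, and both tend to zero uniformly. A variance never exceeds the second moment about any point, so
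\begin{equation}
S_\tau\left(\Pi\phi/\|\Pi\phi\|\right)\le(1+o(1))(1+\eta)^2R(\omega_\tau).
\end{equation}
Since $\eta$ is arbitrary, (\ref{eq:main}) is proved. \\

Equation (\ref{eq:main}) also determines the separate variances of the optimal states. Along a sequence of parameters $\tau$, we have $\min S_\tau\to1$ if and only if $\tau\Lambda^2\to\infty$ and $\tau/N^2\to0$. In this range, the inequalities $S_\tau\ge2\sigma_x\sigma_p\ge1$ imply
\begin{equation}
2\tau\sigma_x^2\to1,\qquad2\sigma_p^2/\tau\to1,\qquad\Delta_{xp}\to1.
\end{equation}
At the two ends of the range, fix $\omega>0$ and let $f_\omega$ be the minimizer in (\ref{eq:box}). Then
\begin{eqnarray}
(N\sigma_x,\ \sigma_p/N)\to(\|f_\omega'\|,\ \|qf_\omega\|) & \qquad & \mbox{for }\tau=N^2/\omega,\label{eq:endx}\\
(\Lambda\sigma_p,\ \sigma_x/\Lambda)\to(\|f_\omega'\|,\ \|qf_\omega\|) & \qquad & \mbox{for }\tau=\omega/\Lambda^2.\label{eq:endp}
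\end{eqnarray}
To see this, call the two quantities on the left $X$ and $Y$. By (\ref{eq:main}), $X^2+\omega^2Y^2\to\mathcal E(\omega)$, while $X^2+\omega'^2Y^2\ge\mathcal E(\omega')-o(1)$ for every $\omega'>0$. Subtract, and let $\omega'$ approach $\omega$ from either side. This gives $Y^2\to d\mathcal E/d(\omega^2)$, which equals $\|qf_\omega\|^2$ by the Hellmann--Feynman theorem. The limit of $X$ follows. As $\omega\to0$, $f_\omega$ tends to $\cos(\pi q/2)$. The limiting uncertainty product thus tends to $\pi^2/3-2\approx1.29$ at both extremes of squeezing. \\

Let us finally consider the projected states (\ref{eq:proj}). Fix $\kappa>0$ and let $N^\kappa\le\tau\le N^{2-\kappa}$. Let $(x_0,p_0/\lambda)$ range over a compact subset of the region $p_0^2+V(x_0)<0$ of classically bound motion. On a sufficiently small interval of fixed length about $x_0$, the hypotheses of (\ref{eq:projx}) hold with $M\ge c\lambda^2$ and $d=\tau^{-1/2}$. Cutting $G$ off smoothly to that interval changes it by $O(e^{-c\tau})$ in norm. Since $d\sqrt M\ge cN^{\kappa/2}$, we obtain $\|\Pi^\perp G\|=O(N^{-\infty})$. The estimates (\ref{eq:holder}), with $x_c=x_0$, then give
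\begin{equation}
\fl\langle\hat x\rangle=x_0,\qquad\langle\hat p\rangle=p_0,\qquad\sigma_x^2=\frac1{2\tau},\qquad\sigma_p^2=\frac\tau2,\qquad\Delta_{xp}=1,
\label{eq:allorders}
\end{equation}
each with an error $O(N^{-\infty})$, uniformly in the labels.

The space $\mathcal B$ is invariant under $e^{-i\hat Ht}$, so all the lower bounds of this section hold at every time. They extend to mixtures of bound states, because the variance is concave. The optimal values are attained at the moment of preparation and need not persist. For $\epsilon=1$, however, the energies (\ref{eq:levels}) are integers, so the optimal squeezing recurs exactly with period $2\pi$.

\section{Conclusions}

We have optimized the squeezing of a Morse oscillator over its entire bound space, using the exact position and momentum operators. The lower bounds apply to every family made of bound levels, including those of \cite{angelova,source,belfakir}, and the states constructed here attain them exactly or asymptotically. The main points are these:

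\begin{itemize}
\item No bound state has $\sigma_x<\pi/[2(N+1+\epsilon)]$, and the Laguerre state (\ref{eq:statex}) reaches this value up to $O(N^{-2})$. Relative to the ground state, the position variance can be reduced by a factor asymptotic to $2N/\pi^2$ and no more.
\item The least momentum spread is given exactly by (\ref{eq:exactp}), and to all orders in $1/\ln N$ by (\ref{eq:resp}). The largest reduction factor of the momentum variance is asymptotic to $2N\ln^2N/\pi^2$. A deep well therefore admits stronger squeezing in momentum than in position.
\item The best approximate eigenstates of $\hat a+\gamma\hat a^\dagger$ become exact minimum-uncertainty eigenstates in the limit of large $N$ precisely when $(\ln N)^{-2}\ll\tau\ll N^2$. At both ends of this range they follow the same confined-oscillator curve, with $N$ and $\ln N$ exchanging roles.
\item The projected states resolve the identity on the bound space. Inside the separatrix, and for $N^\kappa\le\tau\le N^{2-\kappa}$, they have minimum uncertainty to all orders in $1/N$.
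\end{itemize}

The asymptotic statements are for fixed $\epsilon$ and are not claimed to be uniform as $\epsilon\to0$, where the highest level becomes very weakly bound. The inequality in (\ref{eq:resx}) and the formula (\ref{eq:exactp}) hold for every $N$ and $\epsilon$.

\end{document}
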